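\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\st}{\operatorname{st}}
\newcommand{\ld}{\underline{\operatorname{d}}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fT}{\mathfrak T}

\begin{document}
\title[Sums of squares and primes]{Piecewise syndeticity of sums of squares and primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Jin, two sets of positive density have a piecewise syndetic sum. We determine exactly when this remains true for sums of relatively dense subsets of the squares, the primes and the squares of primes. Four sets of squares always suffice. Three do not, even at relative density arbitrarily close to $1$. We also find the optimal density of witnesses to piecewise syndeticity. The main tool is a Steinhaus theorem for singular measures on a compact group, which applies at the critical exponent, where the Fourier series need not converge absolutely.
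\end{abstract}
\maketitle

\section{Introduction and preliminaries}

\subsection{Sumsets of thin sets}

Jin \cite{jin} proved that $A+B$ is piecewise syndetic whenever $A,B\subseteq\N$ have positive upper Banach density. The sumset is in fact piecewise Bohr \cite{BFW}, and both statements hold in countable amenable groups \cite{BBF}. Di Nasso, Goldbring, Jin, Leth, Lupini and Mahlburg \cite{six} showed that for sets of lower densities $\alpha,\beta>0$ the points witnessing piecewise syndeticity have density at least $\min\{\alpha+\beta,1\}$ in a strong upper sense. Griesmer \cite{griesmer} allowed one summand to be a sparse equidistributed set, while the other remains dense.

When every summand has density zero, the questions usually asked are different. One asks how large the sumset is, or whether it contains all large admissible integers once the relative density passes a threshold; see \cite{matomaki,shao} for primes and \cite{salmensuu,zhao} for powers. For instance, Zhao \cite{zhao} proved that if $B$ has lower density $\alpha$, then the sums of three squares of elements of $B$ have lower density at least $3\alpha^2/8$. Positive density does not imply piecewise syndeticity, however, and for squares the two properties turn out to need different numbers of summands. We write $B^2=\{b^2:b\in B\}$. The remaining terms are defined in Sections \ref{ss:def} and \ref{ss:reg}.

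\begin{theorem}\label{thm:squares}
If $B_1,\dots,B_4\subseteq\N$ have lower densities $\alpha_1,\dots,\alpha_4>0$, then $B_1^2+B_2^2+B_3^2+B_4^2$ is piecewise syndetic. It is strongly upper syndetic of every level less than
\[
\min\{\alpha_1^2+\alpha_2^2+\alpha_3^2+\alpha_4^2,\,1\},
\]
and this bound cannot be raised. On the other hand, for every $\epsilon>0$ there is a set $B$ of lower density greater than $1-\epsilon$ such that $B^2+B^2+B^2$ is not piecewise syndetic.
\end{theorem}

This is one case of a complete classification.

\begin{theorem}\label{thm:class}
Let each of $R_1,\dots,R_s$ be the set of primes, of squares, or of squares of primes. Suppose that the primes occur $u$ times, and put $v=s-u$.
\begin{enumerate}
\item Suppose that $2u+v\geq5$ or $(u,v)=(0,4)$. If $A_i\subseteq R_i$ and $\beta_i=\ld_{R_i}(A_i)>0$ for each $i$, then $A_1+\dots+A_s$ is strongly upper syndetic of every level less than $\min\{\beta_1+\dots+\beta_s,1\}$.
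\item In every other case there is an index $l$ such that, for each $\epsilon>0$, some $A\subseteq R_l$ has $\ld_{R_l}(A)>1-\epsilon$ while $A+\sum_{i\neq l}R_i$ is not piecewise syndetic.
\end{enumerate}
\end{theorem}

When $2u+v\geq5$, restriction estimates make the relevant Fourier series converge absolutely. Piecewise syndeticity, without the optimal level, is then within reach of the transference method of \cite{green,BP}. The difficulty lies on the line $2u+v=4$, which contains two primes, a prime and two squares, and four squares. There Fourier analysis describes the sumset only up to an exceptional set of small measure, and such a set can contain long gaps recurring periodically. Theorem \ref{thm:class} says that this does happen in the first two cases and cannot happen in the third.

The reason is a continuity theorem, Theorem \ref{thm:cont}. After division by the tail of the singular series, the number of representations agrees almost everywhere with a continuous function on a compact group. It plays the role that the Lebesgue density theorem plays in \cite{six}. It also gives a density version of Lagrange's theorem for almost all odd integers (Corollary \ref{cor:lagrange}). The analogous statement for two primes is false, as Alsetri and Shao \cite{AS} showed, and our counterexamples use a sieve mechanism similar to theirs.

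Our conclusion is weaker than one would like in one respect. The bound on the gaps may depend on the sequence of scales, and we do not prove lower syndeticity.

\subsection{Density and structure}\label{ss:def}

Intervals are intervals of integers unless the context says otherwise, and $\ld(B)=\liminf_x|B\cap[1,x]|/x$. A set $S\subseteq\N$ is \emph{piecewise syndetic} if, for some $m$, the set $S+[-m,m]$ contains arbitrarily long intervals. Following \cite{six}, we call $S$ \emph{strongly upper syndetic of level $\beta$} if for every infinite $\mathcal X\subseteq\N$ there is an $m$ such that, for all $k$,
\[
\limsup_{x\in\mathcal X}\frac1x\bigl|\{n\leq x:n+[-k,k]\subseteq S+[-m,m]\}\bigr|\geq\beta .
\]
If $\beta>0$, this implies that $S$ is piecewise syndetic. It is called \emph{lower syndetic of level $\beta$} if one $m$ works with the $\liminf$ over all $x$.

We use Mann's theorem \cite{mann} in its finite form. If $C_1,\dots,C_s$ are sets of nonnegative integers containing $0$, and $|C_i\cap[1,x]|\geq\gamma_ix$ for all $i$ and $1\leq x\leq y$, then
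\begin{equation}\label{eq:mann}
|(C_1+\dots+C_s)\cap[1,y]|\geq\min\{\gamma_1+\dots+\gamma_s,1\}\,y .
\end{equation}

\subsection{Nonstandard preliminaries}

We work in a countably saturated nonstandard universe. The standard part is written $\st$, and $\mu_X$ is the Loeb probability measure on $[1,X]$. Put $e(t)=e^{2\pi it}$. The dual of $\widehat\Z=\prod_p\Z_p$ is identified with $\Q/\Z$. Compact groups carry their Haar probability measures, and densities of measures are taken with respect to these. The letter $C$ denotes finite standard constants depending only on the regular sets under discussion.

\subsection{Regular sets}\label{ss:reg}

The following definition collects what we need from the circle method.

\begin{definition}
Let $r$ be an even positive integer and $\kappa>0$. A set $R\subseteq\N$ is \emph{regular of type $(r,\kappa)$} if it comes with a weight $\nu:\N\to[0,\infty)$ supported on $R$ and a product probability measure $\sigma=\prod_p\sigma_p$ on $\widehat\Z$ such that the following hold.
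\begin{enumerate}
\item[(R1)] Let $X$ be infinite and $\theta\in{}^*\mathbb R$. If $\theta\equiv a/q+t/X\pmod 1$ with $a/q$ standard and $t$ finite, then
\[
\frac1X\sum_{n\leq X}\nu(n)e(-\theta n)\approx\widehat\sigma(a/q)\int_0^1e(-tz)\,dz .
\]
For every other $\theta$ the left side is infinitesimal.
\item[(R2)] $\int_0^1|\sum_{n\leq x}\nu(n)e(\theta n)|^r\,d\theta\leq Cx^{r-1}$ for all $x\in\N$.
\item[(R3)] For all primes $p$ we have $\sigma_p(b+p\Z_p)\leq C/p$ for all $b$, and $|\widehat\sigma_p(a/p^j)|\leq Cp^{-j\kappa}$ whenever $j\geq1$ and $p\nmid a$.
\end{enumerate}
For $A\subseteq R$ we put $\ld_R(A)=\liminf_x\frac1x\sum_{n\in A,\,n\leq x}\nu(n)$.
\end{definition}

The three sets in Theorem \ref{thm:class} are regular, with these data.
\[
\begin{array}{llll}
\text{set}&\text{weight}&\sigma_p&(r,\kappa)\\ \hline
\text{primes}&\nu(\ell)=\log\ell&\text{Haar measure on }\Z_p^\times&(4,1)\\
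\text{squares}&\nu(b^2)=2b&\text{law of }z^2,\ z\in\Z_p&(6,1/2)\\
\text{prime squares}&\nu(\ell^2)=2\ell\log\ell&\text{law of }z^2,\ z\in\Z_p^\times&(6,1/2)
\end{array}
\]
These are classical facts \cite{hua,vaughan}. Condition (R3) is the evaluation of Ramanujan and Gauss sums. Condition (R1) combines the major arc approximation with the minor arc bounds of Weyl, Vinogradov and Hua. In (R2) the major arcs contribute $O(x^{r-1})$ because $r\kappa>2$. On the minor arcs one saves any power of $\log x$, while the moment of order $r-2$ loses only a fixed power.

For the set $R$ of squares we have
\begin{equation}\label{eq:weights}
\ld_R(B^2)\geq\ld(B)^2,\qquad 1-\ld_R(B^2)\geq(1-\ld(B))^2 .
\end{equation}
Both follow from $\sum_{b\in F}2b\geq|F|^2$ for finite $F\subseteq\N$, applied to initial segments of $B$ and of its complement.

Sections \ref{s:model}--\ref{s:synd} prove the following general statement.

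\begin{theorem}\label{thm:general}
Let $R_i$ be regular of type $(r_i,\kappa_i)$ for $1\leq i\leq s$, and suppose that
\begin{equation}\label{eq:hyp}
\sum_{i}\frac1{r_i}>\frac12\qquad\text{and}\qquad\sum_{i\neq l}\kappa_i\geq\frac32\quad\text{for every }l .
\end{equation}
If $A_i\subseteq R_i$ and $\beta_i=\ld_{R_i}(A_i)>0$ for each $i$, then $S=A_1+\dots+A_s$ is strongly upper syndetic of every level less than $\min\{\sum_i\beta_i,1\}$.
\end{theorem}

\section{A compact model for the sumset}\label{s:model}

Keep the hypotheses of Theorem \ref{thm:general}, and let $\nu_i$ and $\sigma_i=\prod_p\sigma_{i,p}$ be the data of $R_i$. We replace the $A_i$ by measures on a compact group, in the spirit of \cite{BFW,BBF}. Here the measures may be singular.

Fix an infinite $X\in{}^*\N$ and put $c=\max\{s,r_1,\dots,r_s\}$. Choose $M$ divisible by every standard positive integer, with $cX<M<(c+1)X$. A suitable multiple of $J!$ will do, where $J$ is infinite and $J!<X$. Put $\eta=\st(X/M)$. Let $f_i$ be the restriction of $\nu_i$ to ${}^*\!A_i\cap[1,X]$, and for $\theta$ in the group $\Theta=(M^{-1}\,{}^*\Z)/{}^*\Z$ set
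\[
\widehat f_i(\theta)=\frac1X\sum_nf_i(n)e(-\theta n).
\]
Since $r_i$ is even and $M>r_iX$, the sum $\sum_\theta|\widehat f_i(\theta)|^{r_i}$ equals $M/X^{r_i}$ times a weighted count of solutions of a linear equation in integers. This count does not decrease when $f_i$ is replaced by $\nu_i1_{[1,X]}$. Hence (R2) gives
\begin{equation}\label{eq:moment}
\sum_{\theta\in\Theta}|\widehat f_i(\theta)|^{r_i}\leq C .
\end{equation}

In particular, only countably many of the $\widehat f_i(\theta)$ are not infinitesimal. Let $\Gamma\leq\Theta$ be the countable group generated by these frequencies $\theta$ together with
\[
\Gamma_0=\Q/\Z\oplus\Z\cdot\tfrac1M .
\]
Let $K$ be the compact metrizable dual of the discrete group $\Gamma$, and write $\chi_\theta$ for the character of $K$ given by $\theta\in\Gamma$. Restriction to $\Gamma_0$ is a surjection of $K$ onto $K_0=\widehat\Z\times\T$. Functions on $K_0$ will be regarded as functions on $K$.

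Define a homomorphism $\pi:{}^*\Z\to K$ by $\chi_\theta(\pi(n))=\st e(\theta n)$. It is measurable for the $\sigma$-algebra generated by the internal sets. It carries $\mu_M$ to Haar measure, because each nontrivial character has mean zero on $[1,M]$.

Let $\lambda_i$ and $\tau_i$ be the images under $\pi$ of the Loeb measures given by the weights $f_i/X$ and $\nu_i1_{[1,X]}/X$. Then
\[
\lambda_i\leq\tau_i,\qquad \lambda_i(K)\geq\beta_i,\qquad \widehat\lambda_i(\theta)=\st\widehat f_i(\theta).
\]
By (R1), $\widehat\tau_i$ vanishes off $\Gamma_0$, so $\tau_i$ is invariant under the kernel of $K\to K_0$. Again by (R1), its image in $K_0$ is
\[
\overline\tau_i=\sigma_i\times\omega,
\]
where $\omega$ is the uniform probability measure on the arc $[0,\eta]\subseteq\T$.

\begin{proposition}\label{prop:transfer}
The measure $\lambda_1*\dots*\lambda_s$ has a density $\rho\in L^2(K)$. Moreover, $\mu_M$-almost every $n$ with $\rho(\pi(n))>0$ belongs to ${}^*S$.
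\end{proposition}

\begin{proof}
Put $F=\prod_i\widehat f_i$ and $1/r=\sum_i1/r_i$, so that $r<2$. H\"older's inequality and \eqref{eq:moment} give $\sum_\theta|F(\theta)|^r\leq C$. Thus $\prod_i\widehat\lambda_i$ is square summable, and $\rho$ exists. For $n\in[1,M]$ let
\[
\rho_M(n)=\frac M{X^s}\sum_{n_1+\dots+n_s=n}\ \prod_if_i(n_i)=\sum_{\theta\in\Theta}F(\theta)e(\theta n).
\]
The second equality holds because $sX<M$.

For standard $\delta>0$, the set $\Lambda$ of $\theta$ with $|F(\theta)|\geq\delta$ is finite and contained in $\Gamma$, and $\sum_{\theta\notin\Lambda}|F(\theta)|^2\leq C\delta^{2-r}$. By Parseval's identity, both $\rho_M$ and $\rho$ are within mean square distance $C\delta^{2-r}$ of their partial Fourier sums over $\Lambda$. These partial sums correspond under $\pi$ up to an infinitesimal. Applying Chebyshev's inequality and letting $\delta\to0$, we get $\st\rho_M=\rho\circ\pi$ almost everywhere. Finally, $\rho_M(n)>0$ implies $n\in{}^*S$.
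\end{proof}

\section{A Steinhaus theorem for singular measures}\label{s:cont}

We show that the set where $\rho>0$ is open, up to a null set. The function $\rho$ itself need not be essentially bounded, so we first identify the factor responsible for its irregularity.

\begin{lemma}\label{lem:local}
Let $I\subseteq\{1,\dots,s\}$ satisfy $\sum_{i\in I}\kappa_i\geq3/2$. The convolution of the measures $\sigma_{i,p}$, $i\in I$, has a continuous density $\fs_{I,p}$ on $\Z_p$, and $\|\fs_{I,p}-1\|_\infty\leq Cp^{-1/2}$. Moreover,
\[
\int|\fs_{I,p}-1|^2\,d\xi\leq\frac C{p^2}
\]
if $\xi$ is Haar measure, or the image of some $\sigma_{l,p}$ under a map $x\mapsto y-x$.
\end{lemma}

\begin{proof}
By (R3), each Fourier coefficient of the convolution at a frequency of exact denominator $p^j$ has modulus at most $Cp^{-3j/2}$. Let $g_j$ be the part of the Fourier series formed by these frequencies. Then $\|g_j\|_\infty\leq Cp^{-j/2}$. This gives continuity, the uniform bound, and
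\[
\sum_{j\geq2}\|g_j\|_\infty\leq C/p .
\]
The function $g_1$ depends only on the residue modulo $p$, and its mean square is at most $Cp\cdot p^{-3}$ by Parseval's identity. Since $\xi$ gives each residue class mass at most $C/p$, we also have $\int|g_1|^2d\xi\leq C/p^2$.
\end{proof}

Under Haar measure on $\widehat\Z$, the functions $\fs_{I,p}(y_p)$ are independent and nonnegative, with mean $1$ and summable variances. Their partial products therefore form a martingale bounded in $L^2$. Its limit is the density of the convolution of the $\sigma_i$, $i\in I$. This is the absolutely continuous case of Kakutani's dichotomy \cite{kakutani}.

Write $\fs_p=\fs_{\{1,\dots,s\},p}$. Choose $w$ so that $\fs_p\geq1/2$ for all $p>w$, and define
\[
\fT(y)=\prod_{p>w}\fs_p(y_p).
\]
The series $\sum_p(\fs_p-1)$ and $\sum_p(\fs_p-1)^2$ converge almost everywhere, so $0<\fT<\infty$ almost everywhere.

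For bounded Borel functions $h_1,\dots,h_s$ on $K$, let $\rho[h_1,\dots,h_s]$ be the density of $(h_1\tau_1)*\dots*(h_s\tau_s)$. It exists because $\tau_1*\dots*\tau_s$ is absolutely continuous. The key estimate says that a small change in one summand has a \emph{uniformly} small effect, once we divide by $\fT$.

\begin{proposition}\label{prop:key}
If $|h_i|\leq2$ for all $i\neq l$, then almost everywhere on $K$
\[
\bigl|\rho[h_1,\dots,h_s]\bigr|\leq C\,\|h_l\|_{L^2(\tau_l)}\,\fT .
\]
\end{proposition}

\begin{proof}
Let $I=\{1,\dots,s\}\setminus\{l\}$. It suffices to treat the case $h_l\geq0$ and $h_i=1$ for $i\in I$. The convolution is then invariant under the kernel of $K\to K_0$, so we may compute in $K_0$. The image of $h_l\tau_l$ there is $\overline h\,\overline\tau_l$, where $\overline h$ is a conditional expectation of $h_l$. Hence $\|\overline h\|_{L^2(\overline\tau_l)}\leq\|h_l\|_{L^2(\tau_l)}$.

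The convolution of the $\overline\tau_i$, $i\in I$, has a density bounded above by
\[
\Phi(y)=\eta^{-1}\liminf_{z\to\infty}\prod_{p\leq z}\fs_{I,p}(y_p).
\]
By Fubini's theorem and the Cauchy--Schwarz inequality, for almost every $y$,
\begin{equation}\label{eq:CS}
\rho[h_1,\dots,h_s](y)\leq\|h_l\|_{L^2(\tau_l)}\Bigl(\int\Phi(y-x)^2\,d\overline\tau_l(x)\Bigr)^{1/2}.
\end{equation}

Under $\sigma_{l,p}$, the function $x\mapsto\fs_{I,p}(y_p-x)$ has mean $\fs_p(y_p)$. Lemma \ref{lem:local} applies to $I$ by \eqref{eq:hyp}, and shows that its variance is at most $C/p^2$. Therefore
\[
\int\fs_{I,p}(y_p-x)^2\,d\sigma_{l,p}(x)\leq\fs_p(y_p)^2+\frac C{p^2}.
\]
For $p\leq w$ the right side is at most $C$. For $p>w$ it is at most $\fs_p(y_p)^2(1+4C/p^2)$. Since $\sigma_l$ is a product measure and $\eta^{-1}\leq c+1$, Fatou's lemma bounds the integral in \eqref{eq:CS} by $C\,\fT(y)^2$ for almost every $y$.
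\end{proof}

\begin{theorem}\label{thm:cont}
There is a continuous function $G:K\to[0,\infty)$ such that $\rho=G\,\fT$ almost everywhere.
\end{theorem}

\begin{proof}
We first show that $\rho[h_1,\dots,h_s]/\fT$ has a continuous version when $h_i=\chi_{\theta_i}$ for each $i$. The Fourier transform of $\chi_{\theta_i}\tau_i$ is supported on $\theta_i+\Gamma_0$. If these cosets are not all equal, the convolution is zero. Otherwise $\gamma_i=\theta_i-\theta_1\in\Gamma_0$, and
\[
\rho[\chi_{\theta_1},\dots,\chi_{\theta_s}]=\chi_{\theta_1}\cdot\rho[\chi_{\gamma_1},\dots,\chi_{\gamma_s}].
\]

Choose $w'\geq w$ so that no $\chi_{\gamma_i}$ depends on a coordinate $y_p$ with $p>w'$. Each $\chi_{\gamma_i}\overline\tau_i$ is a product measure on $K_0$, so $\rho[\chi_{\gamma_1},\dots,\chi_{\gamma_s}]$ is a product of local factors.
\begin{itemize}
\item The factor on $\T$ is a convolution of $s\geq2$ bounded functions, hence continuous.
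\item The factor at a prime $p\leq w'$ is continuous. Indeed, for large $j$, subtracting a fixed frequency does not change an exact denominator $p^j$, so its Fourier series converges absolutely as in Lemma \ref{lem:local}.
\item The factor at a prime $p>w'$ is $\fs_p$.
\end{itemize}
Division by $\fT$ removes the last kind of factor. It also divides by the finitely many continuous functions $\fs_p\geq1/2$ with $w<p\leq w'$. The quotient is thus continuous. By multilinearity, the same holds when the $h_i$ are trigonometric polynomials.

Now let $h_i=d\lambda_i/d\tau_i$, which takes values in $[0,1]$, so that $\rho=\rho[h_1,\dots,h_s]$. We can approximate $h_i$ in $L^2(\tau_i)$ by continuous functions with values in $[0,1]$, and these uniformly by trigonometric polynomials. This gives trigonometric polynomials $h_i^{(j)}\to h_i$ in $L^2(\tau_i)$ with $|h_i^{(j)}|\leq2$. Let $G_j$ be the continuous version of $\rho[h_1^{(j)},\dots,h_s^{(j)}]/\fT$. Changing one argument at a time and using Proposition \ref{prop:key}, we obtain
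\[
\|\rho/\fT-G_j\|_{L^\infty(K)}\leq C\sum_i\|h_i-h_i^{(j)}\|_{L^2(\tau_i)}\longrightarrow0 .
\]
Haar measure has full support, so the $G_j$ converge uniformly. Their limit is the required function $G$.
\end{proof}

\section{Upper syndeticity and sumsets}\label{s:synd}

Let $U=\{G>0\}$. This is an open subset of $K$, and it carries the nonzero measure $\lambda_1*\dots*\lambda_s$. Let $H$ be the closure of $\pi(\Z)$ in $K$.

\begin{proposition}\label{prop:witness}
If $\beta<\mu_X(\pi^{-1}(U+H))$, then there is a standard $m$ such that
\[
\mu_X\bigl(\{n:n+[-k,k]\subseteq{}^*S+[-m,m]\}\bigr)\geq\beta\qquad\text{for all }k\in\N .
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:transfer} and Theorem \ref{thm:cont}, almost every $n\in[1,M]$ with $\pi(n)\in U$ lies in ${}^*S$. Discard the standard translates of the exceptional null set. Since $\mu_X\leq\eta^{-1}\mu_M$, we find that $\mu_X$-almost every $n$ satisfies
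\begin{equation}\label{eq:good}
j\in\Z\ \text{ and }\ \pi(n+j)\in U\quad\Longrightarrow\quad n+j\in{}^*S .
\end{equation}

Put $U_m=\{y\in K:y+H\subseteq U+\pi([-m,m])\}$. As $U$ is open, $U+H=U+\pi(\Z)$. As $H$ is compact, the sets $U_m$ are open and increase to $U+H$. Choose $m$ with $\mu_X(\pi^{-1}(U_m))\geq\beta$. If $\pi(n)\in U_m$ and $n$ satisfies \eqref{eq:good}, then $n+\Z\subseteq{}^*S+[-m,m]$.
\end{proof}

It remains to measure $U+H$. The way Mann's theorem is used below follows \cite[Section 5]{six}.

\begin{proposition}\label{prop:level}
$\mu_X(\pi^{-1}(U+H))\geq\min\{\beta_1+\dots+\beta_s,1\}$.
\end{proposition}

\begin{proof}
Let $\phi:K\to Z=K/H$ be the quotient map, put $\psi=\phi\circ\pi$, and let $\zeta=\psi_*\mu_X$. Then $\zeta$ is at most $\eta^{-1}$ times Haar measure.

The characters of $Z$ are the $\chi_\theta$ with $\theta\in\Gamma$ infinitesimal. For such $\theta$, condition (R1) gives
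\[
\widehat\tau_i(\theta)=\st\frac1X\sum_{n\leq X}e(-\theta n),
\]
both sides being zero if $\theta X$ is infinite. Hence $\phi_*\tau_i=\zeta$ and $\phi_*\lambda_i\leq\zeta$. In other words, the measures are no longer singular on $Z$.

Let $D_i$ be the set where the density of $\phi_*\lambda_i$ is positive, and let
\[
O=\{1_{D_1}*\dots*1_{D_s}>0\}.
\]
The convolution of the $\phi_*\lambda_i$ has positive density on $O$ and is carried by $\phi(U)$. So $O\setminus\phi(U)$ is null, and it suffices to bound $\mu_X(\psi^{-1}(O))$ from below.

Choose symmetric open neighborhoods $V_j$ shrinking to $0$ in $Z$. The average of $1_{D_i}$ over $z+V_j$ tends to $1_{D_i}(z)$ in $L^1$. After passing to a subsequence, it does so almost everywhere for each $i$. Let $D_i'$ be the set of $z$ at which this average tends to $1$. We claim that
\begin{equation}\label{eq:sum}
D_1'+\dots+D_s'\subseteq O .
\end{equation}
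If $z_1\in D_1'$ and $z_2\in D_2'$, then for large $j$ each of $D_1-z_1$ and $z_2-D_2$ fills more than half of $V_j$. Thus the continuous function $1_{D_1}*1_{D_2}$ is positive at $z_1+z_2$. If a continuous function $g\geq0$ is positive at $z$ and $z_i\in D_i'$, then $g*1_{D_i}$ is continuous and positive at $z+z_i$. Induction gives \eqref{eq:sum}.

Let $Y_i=\psi^{-1}(D_i')\subseteq{}^*\Z$. This set is invariant under standard translations. For $x\in[1,X]$, let $I_x\subseteq Z$ be the set where $\chi_{1/M}$ takes a value $e(t)$ with $0\leq t\leq\st(x/M)$. Then $\psi^{-1}(I_x)$ contains $[1,x]$ and differs from it by a $\mu_X$-null set. Since $\phi_*\lambda_i$ is carried by $D_i'$,
\[
\mu_X(Y_i\cap[1,x])=\zeta(D_i'\cap I_x)\geq\phi_*\lambda_i(I_x)\geq\st\frac1X\sum_{n\leq x}f_i(n)\geq\beta_i\st\frac xX .
\]

Fix a small standard $\epsilon>0$, so that $2s\epsilon<1$ and $\gamma_i=\beta_i-2\epsilon>0$ for each $i$. Choose internal sets $E_i\subseteq Y_i\cap[1,X]$ with $\mu_X(Y_i\setminus E_i)<\epsilon^2$. Then
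\[
|E_i\cap[1,x]|\geq\beta_ix-2\epsilon^2X>\gamma_ix\qquad\text{for }2\epsilon X\leq x\leq X .
\]
Let $e_i$ be the largest $x\in[0,X]$ with $|E_i\cap[1,x]|\leq\gamma_ix$. Then $e_i<2\epsilon X$, and by maximality
\[
|E_i\cap[e_i+1,e_i+x]|>\gamma_ix\qquad\text{for }1\leq x\leq X-e_i .
\]
Taking $x=1$ shows that $e_i+1\in Y_i$, and hence $e_i\in Y_i$.

Let $C_i$ consist of $0$ and the positive elements of $E_i-e_i$. Then $C_i+e_i\subseteq Y_i$. Apply the transfer of \eqref{eq:mann} with $y=X-\sum_ie_i$. By \eqref{eq:sum}, this gives
\[
\mu_X(\psi^{-1}(O))\geq(1-2s\epsilon)\min\{\gamma_1+\dots+\gamma_s,1\}.
\]
Now let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Given an infinite $\mathcal X\subseteq\N$, carry out the construction with an infinite $X\in{}^*\mathcal X$. For $\beta<\min\{\sum_i\beta_i,1\}$, Propositions \ref{prop:witness} and \ref{prop:level} provide one $m$ that works at $X$ for every standard $k$. Transfer gives the required lower bound on the $\limsup$ along $\mathcal X$.
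\end{proof}

The proof also shows that $S$ contains a translate of every finite subset of a fixed Bohr neighborhood of $0$. To see this, take $n\in\pi^{-1}(U)$ satisfying \eqref{eq:good}, and consider $\{j\in\Z:\pi(n)+\pi(j)\in U\}$.

\section{Squares and primes}

\begin{proof}[Proof of Theorem \ref{thm:class}]
(1) The second condition in \eqref{eq:hyp} reads $2u+v\geq5$ if $u\geq1$, and $v\geq4$ if $u=0$. The minimal pairs $(u,v)$ satisfying it are $(3,0)$, $(2,1)$, $(1,3)$ and $(0,4)$. Each of them has $u/4+v/6>1/2$. So Theorem \ref{thm:general} applies.

(2) Here there is an $l$ with $\sum_{i\neq l}\kappa_i\leq1$. Then $T=\sum_{i\neq l}R_i$ is either the set of primes or a set of sums of at most two squares. In both cases, for every prime $p\equiv3\pmod4$,
\begin{equation}\label{eq:avoid}
T\text{ contains no }t\equiv bp\pmod{p^2}\text{ with }2\leq b\leq p-1 .
\end{equation}
Let $F_p$ be the union of the classes $1-bp$ modulo $p^2$ for these $b$. Each class has $\sigma_{l,p}$-measure at least $p^{-2}$, so $\sum_{p\equiv3\,(4)}\sigma_{l,p}(F_p)=\infty$. We can therefore choose disjoint finite sets $P_1,P_2,\dots$ of such primes with
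\[
\prod_{p\in P_j}\bigl(1-\sigma_{l,p}(F_p)\bigr)<\epsilon2^{-j-1}.
\]

Let $N_j$ be the set of $a\in R_l$ that lie in no $F_p$ with $p\in P_j$. By (R1) at rational frequencies, the weight $\nu_l$ is distributed in residue classes according to $\sigma_l$. So there is an $x_j$ such that
\[
\sum_{a\in N_j,\ a\leq x}\nu_l(a)\leq\epsilon2^{-j-1}x\qquad\text{for all }x\geq x_j .
\]
Obtain $A$ from $R_l$ by removing, for every $j$, the elements of $N_j$ greater than $x_j$. Then $\ld_{R_l}(A)\geq1-\epsilon/2$.

Fix $m$. For each $j\leq m$ and $1\leq a\leq x_j$ choose a prime $p_{j,a}\equiv3\pmod4$, all distinct and outside $P_1\cup\dots\cup P_m$. By the Chinese remainder theorem, there is an infinite arithmetic progression of integers $n$ such that, for all $j\leq m$,
\[
n+j\equiv1\pmod{p^2}\quad(p\in P_j),\qquad n+j\equiv a+2p_{j,a}\pmod{p_{j,a}^2}\quad(a\leq x_j).
\]
Suppose that $n+j=a+t$ with $a\in A$ and $t\in T$. If $a\notin N_j$, then $a\in F_p$ for some $p\in P_j$, and $t\equiv1-a\pmod{p^2}$ contradicts \eqref{eq:avoid}. If $a\in N_j$, then $a\leq x_j$, and \eqref{eq:avoid} fails at $p_{j,a}$.

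Thus every sufficiently long interval contains $m$ consecutive integers outside $A+T$. Since $m$ is arbitrary, $A+T$ is not piecewise syndetic.
\end{proof}

The level in Theorem \ref{thm:general} is optimal.

\begin{example}\label{ex:level}
Let $0<\beta_i\leq1$, let $X_{j+1}/X_j\to\infty$, and put
\[
A_i=R_i\setminus\bigcup_j(\beta_iX_j,X_j].
\]
Then $\ld_{R_i}(A_i)=\beta_i$. Every element of $A_1+\dots+A_s$ up to $X_j$ is at most $(\sum_i\beta_i)X_j$. Along the sequence $(X_j)$, no level above $\sum_i\beta_i$ is attained.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:squares}]
The statement about four squares follows from Theorem \ref{thm:class}(1) and the first inequality in \eqref{eq:weights}. For its sharpness, use Example \ref{ex:level} with $\beta_i=\alpha_i^2$; the corresponding sets of square roots have lower densities $\alpha_i$. The statement about three squares follows from Theorem \ref{thm:class}(2) and the second inequality in \eqref{eq:weights}.
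\end{proof}

The constant in Proposition \ref{prop:key} does not depend on the scale, and this has a further consequence.

\begin{corollary}\label{cor:lagrange}
There is an absolute constant $\delta>0$ such that, whenever $\ld(B)>1-\delta$, the odd integers outside $B^2+B^2+B^2+B^2$ have density zero.
\end{corollary}

\begin{proof}
Take $s=4$, $A_i=B^2$ and any infinite $X$. With $h_i=d\lambda_i/d\tau_i$, we have $\|1-h_i\|_{L^2(\tau_i)}^2\leq1-\lambda_i(K)\leq2\delta$. Proposition \ref{prop:key} gives, almost everywhere,
\[
\rho\geq\rho[1,1,1,1]-C\sqrt\delta\,\fT=\Bigl(\mathfrak J\prod_{p\leq w}\fs_p-C\sqrt\delta\Bigr)\fT,
\]
where $\mathfrak J$ is the density of $\omega*\omega*\omega*\omega$. On $[\eta/2,\eta]$ we have $\mathfrak J\geq1/48$.

Every element of $\Z_p$ for odd $p$, and every unit of $\Z_2$, is a sum of four squares that are not all zero. By Hensel's lemma, $\fs_p$ is positive on these compact sets, and so it is bounded below on them. If $\delta$ is small enough, it follows that $\rho(\pi(n))>0$ for almost every odd $n\in[X/2,X]$. Proposition \ref{prop:transfer} shows that almost all of these $n$ are represented. As $X$ was an arbitrary infinite integer, the corollary follows.
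\end{proof}

Two questions remain. Is a sum of four relatively dense sets of squares always \emph{lower} syndetic of some positive level? This would follow from a version of Theorem \ref{thm:cont} in which the complexity of $G$ is bounded independently of the sets, and the approximation argument above gives no such bound. Second, what is the least number of relatively dense sets of cubes whose sum must be piecewise syndetic?

\end{document}
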